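# Mass Renormalization in String Theory: An On-Shell Formula for All States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyond one loop, renormalized string masses are defined through off-shell amplitudes. These need a compatible choice of local coordinates at every genus, and they mix physical with unphysical states. We show that both complications can be removed in closed bosonic string theory. For every physical state and to all orders, the shift in mass² is twice an eigenvalue of $\langle\omega\rangle(1+\langle\ell\omega\rangle)^{-1}$. Here $\omega$ is the ordinary on-shell two point integrand, $\ell$ is an explicit function on moduli space, and the brackets denote the finite part of the integral over the whole moduli space. We show that these are the masses of covariant closed string field theory for any choice of vertices, and derive a similar formula for the S-matrix. In particular, light-cone and covariant string theory have the same renormalized masses. Tachyon and other infrared divergences are treated formally, as they are in the definition of the covariant masses.

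## 1 Introduction

The world-sheet produces amplitudes on the tree level mass shell, while loop corrections move massive particles off that shell. At one loop the mass shift is still an on-shell two point function. From two loops onwards that function diverges, because the surface can split into two self-energy insertions joined by an on-shell propagator.

Pius, Rudra and Sen [1] dealt with this by going off shell. They chose local coordinates compatible with gluing, and showed that the renormalized masses and S-matrix do not depend on the choice. Their proof covers special states, which symmetry prevents from mixing with unphysical states. General states were treated in [2], assuming that they occur as poles in amplitudes of massless, BPS or special states. Sen then gave a direct proof, which includes superstrings, using the one particle irreducible (1PI) effective action [3,4].

These results show that the answer is independent of the auxiliary data, but the data are still needed to compute it. One must construct gluing compatible coordinates, separate the 1PI region, and solve a kinetic equation containing longitudinal and ghost states. How far the dependence on such data can be reduced at higher genus is a question raised in [5].

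In this paper we eliminate these data from the masses of all closed bosonic string states. The result, eq. (2.9), involves only conformally invariant on-shell integrands and the scalar Green function. It needs no subtraction of reducible regions and no assumption that degeneracies are lifted. Eq. (4.4) gives the corresponding S-matrix. Unlike [3,4], our analysis does not cover superstrings.

The proof uses the coordinates of Mandelstam's light-cone diagrams [6,7] inside the covariant theory, and it borrows several known ideas.

- Light-cone and covariant on-shell integrands agree at every genus [8,9].
- Longitudinal states decouple on light-cone diagrams. This was shown by Kugo and Zwiebach for their non-covariant closed string vertices [10], and by Erler and Matsunaga [11] and Erler [12] for classical open string field theory. Section 3.4 is a version of this mechanism.
- String vertices are unique up to canonical transformations [13,14]. Section 3.3 adapts the inductive proof to non-compact, momentum dependent chains.

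The closest work, [11,12], leaves open the relation between the closed string vertices of [10] and covariant closed string field theory. We show that masses and S-matrix elements can be compared at all loops without constructing a map between the two actions. This comparison and the closed formulas are our new results.

Section 2 fixes definitions and states the mass formula, and §3 proves it. Section 4 treats the S-matrix. Section 5 discusses consequences and limitations. One loop computations of mass shifts, including recent ones at high levels, may be found in [15,16,17].

## 2 The question

We take a background consisting of two free light-cone fields $X^\pm$ and a unitary transverse CFT with $c=24$. Its spectrum at fixed non-compact momentum is assumed discrete, with finite multiplicities. We set $\alpha'=1$ and
$$\lambda=g_s^2,\qquad b_0^\pm=b_0\pm\bar b_0,\qquad L_0^\pm=L_0\pm\bar L_0,\qquad c_0^+=\tfrac12(c_0+\bar c_0).$$
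Let $\mathcal H$ be the space of states of all ghost numbers, with momentum $k$ and $k^+\neq0$, that are annihilated by $b_0^-$ and $L_0^-$. Fix a tree level mass $m$ and let $P$ project onto this level. There $L_0^+$ has the value
$$x=\tfrac12(k^2+m^2),\tag{2.1}$$
which we vary by changing $k^-$.

We first recall how the covariant theory defines the masses. Let $\widehat{\mathcal P}_{g,n}$ be the space of genus $g$ surfaces with $n$ punctures and disjoint coordinate discs $|w_i|\le1$, with the phases of the $w_i$ forgotten. Each puncture is incoming or outgoing. Integrating the string measure over a chain $C$ in this space gives an operator $O(C)$ from the incoming to the outgoing copies of $\mathcal H$. Two chains are identified if every form has the same integral over both.

Surfaces are glued by $ww'=e^{-s+i\theta}$. We write $C\circ C'$ for the chain obtained at $s=0$ with all values of $\theta$. With the usual signs and normalizations [18,19],
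$$[Q,O(C)\}=O(\partial C),\qquad O(C\circ C')=O(C)\,O(C'),\tag{2.2}$$
where $Q$ is the BRST charge and $[\ ,\ \}$ is the graded commutator. Integrating over $s\geq0$ as well inserts $-\Delta$, with $\Delta=b_0^+/L_0^+$.

An essential simple closed curve will be called a *leg curve* if it separates one puncture from all the others, and an *internal curve* otherwise. Pinching a leg curve produces the divergences associated with mass renormalization. A surface is *$\epsilon$-thin* if, after the discs are removed, it has an internal curve of extremal length less than $\epsilon$. A chain is *admissible* if it is a countable sum of simplices such that, for each $\epsilon>0$, all but finitely many consist entirely of $\epsilon$-thin surfaces. Thus an admissible chain reaches infinity only by pinching internal curves.

A *scheme* is a collection of admissible chains
$$R=\sum_{g\ge1}\lambda^gR_{g,2},\qquad R^{(n)}=\sum_{g\ge0}\lambda^gR_{g,n}\quad(n\ge3),$$
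with $\dim R_{g,n}=6g-6+2n$, which obey
$$\partial R+R\circ R=0,\qquad \partial R^{(n)}+[R,R^{(n)}\}=0 .\tag{2.3}$$
The bracket glues $R$ to each leg in turn. We also require $R_{1,2}$ and $R_{0,n}$ to cover their moduli spaces once.

Covariant closed string field theory [18], with any vertices, provides a scheme. Its chains are the Feynman diagrams in which no propagator is encircled by a leg curve. They are admissible because their only non-compact directions are long propagators encircled by internal curves. The irreducible regions used in [1] are modelled on these.

Put $K=O(R)$ and $A=O(R^{(n)})$. Eqs. (2.2) and (2.3) give
$$(Q+K)^2=0,\qquad [Q+K,A\}=0.\tag{2.4}$$
Physical states are the ghost number two cohomology of $Q+K$. The renormalized masses are the values of $-k^2$ at which this cohomology is non-zero [3].

We shall use the homological perturbation lemma [20] in the following form. Suppose $d^2=0$, a projector $p$ commutes with $d$, and $\{d,h\}=1-p$ with $hp=ph=h^2=0$. Suppose also that $(d+\delta)^2=0$ and $1+h\delta$ is invertible. Then $(1+h\delta)^{-1}p$ and $p(1+\delta h)^{-1}$ give a homotopy equivalence between $d+\delta$ and the differential
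$$dp+p\,\delta(1+h\delta)^{-1}p$$
on the image of $p$.

Taking $d=Q$, $\delta=K$, $p=P$ and $h=\bar\Delta\equiv(1-P)\Delta$ integrates out the other mass levels. Near $x=0$ the problem is then the cohomology of $Q+K_m$ on the finite dimensional space $P\mathcal H$, where
$$K_m=PK(1+\bar\Delta K)^{-1}P.\tag{2.5}$$

**Infrared convention.** We manipulate integrals over admissible chains as if the chains were compact. That is, they are analytic in the momenta and obey (2.2) with no boundary terms from internal degenerations. The analyticity is assumed in [1,2], and dropping such boundary terms is what makes $Q+K$ nilpotent in [3]. In the bosonic string this convention is formal, because of the tachyon, the dilaton tadpole and massless thresholds. Section 5 records what holds exactly with a cut-off.

The question is whether the masses so defined can be written without reference to any scheme. We need two ingredients to state the answer.

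The first is the on-shell integrand. Let $V$ be the space of transverse states $c_1\bar c_1|V_a\rangle\otimes|k^+,k^-\rangle$ at level $m$, where $V_a$ runs over level matched states of the transverse CFT. At $x=0$ each $V_a$ has a completion to a matter primary $\Phi_a$ of weight $(1,1)$. It is obtained by adding terms that contain $X^+$ oscillators but no $X^-$ oscillators. These DDF operators represent all the tree level physical states [21,22].

Let $(\omega_g)_{ab}$ be the usual genus $g$ integrand on $\mathcal M_{g,2}$, with $c\bar c\Phi_b$ incoming and the dual of $c\bar c\Phi_a$ outgoing, normalized as in $O(C)$. It is independent of local coordinates.

The second ingredient is a function on $\mathcal M_{g,2}$. In terms of the prime form $\mathcal E$, the period matrix $\Omega$ and the normalized abelian differentials $v_I$, define
$$\tau(z)=\log\left|\frac{\mathcal E(z,z_1)}{\mathcal E(z,z_2)}\right|+2\pi\,{\rm Im}\!\int_{z_2}^{z_1}\!v_I\;({\rm Im}\,\Omega)^{-1}_{IJ}\;{\rm Im}\!\int^{z}\!v_J .\tag{2.6}$$
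Up to a constant, this is the unique single valued harmonic function with singularities $\log|z-z_1|$ and $-\log|z-z_2|$. It has $2g$ critical points, counted with multiplicity. We define
$$\ell=(\text{largest critical value of }\tau)-(\text{smallest critical value of }\tau).\tag{2.7}$$

Now consider
$$I(x)=\sum_{g\ge1}\lambda^g\int_{\mathcal M_{g,2}}\omega_g\,e^{-x\ell}.\tag{2.8}$$
The leg degenerations converge for large ${\rm Re}\,x$. After continuation in $x$, the genus $g$ term has a pole of order at most $g-1$ at $x=0$, as we shall see. Let $\langle\omega\rangle$ and $\langle\ell\omega\rangle$ be the constant terms in the Laurent expansions of $I(x)$ and $-I'(x)$, taken genus by genus.

**Result.** *In every scheme, the renormalized masses at level $m$ are given to all orders by $m_p^2=m^2+2\mu$, where $\mu$ runs over the eigenvalues of*
$$\boxed{\,M=\langle\omega\rangle\,\big(1+\langle\ell\omega\rangle\big)^{-1}.}\tag{2.9}$$
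*The space of physical states with this mass is isomorphic to $\ker(M-\mu)$.*

The first three orders are
$$\begin{aligned}M={}&\lambda\langle\omega_1\rangle+\lambda^2\big(\langle\omega_2\rangle-\langle\omega_1\rangle\langle\ell\omega_1\rangle\big)\\&+\lambda^3\big(\langle\omega_3\rangle-\langle\omega_2\rangle\langle\ell\omega_1\rangle-\langle\omega_1\rangle\langle\ell\omega_2\rangle+\langle\omega_1\rangle\langle\ell\omega_1\rangle^2\big)+\cdots .\end{aligned}\tag{2.10}$$
The leading term is the familiar on-shell one loop formula.

## 3 Mass renormalization

We shall prove (2.9) by comparing an arbitrary scheme with one built from $\tau$. The construction is given for all $n\geq2$, since §4 will need it.

Let $p_i=k_i^+>0$ for incoming punctures and $p_i=-k_i^+<0$ for outgoing ones, so that $\sum_ip_i=0$. Let $\tau$ be harmonic with singularities $p_i\log|z-z_i|$. For $n=2$ we rescale to $p_i=\pm1$, which gives (2.6). Locally $\tau={\rm Re}\,\rho$ with $\rho$ holomorphic, and $d\rho$ has $2g-2+n$ zeros.

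In the flat metric $|d\rho|$, the smooth closed level curves of $\tau$ sweep out maximal cylinders [7]. One semi-infinite cylinder runs into each puncture, and it ends at a critical value $t_i$. The remaining cylinders are finite. Fix $\Lambda>0$ and define the *Mandelstam coordinates*
$$w_i=\exp\big[(\rho-t_i)/p_i+\Lambda\big].\tag{3.1}$$
Call a surface *reducible* if some finite cylinder has a leg curve of the $i$-th puncture as its core and has length greater than $2\Lambda|p_i|$. Let $R_{g,n}$ be the irreducible surfaces, equipped with the coordinates (3.1).

Let $\Pi$ project onto states with no $X^\pm$ or non-zero mode ghost excitations. At level $m$ its image is $V\oplus c_0^+V$, at ghost numbers two and three. Since $K_m$ has ghost number one, we can write
$$\Pi K_m\Pi=c_0^+\,\Sigma(x),\qquad D(x)\equiv x+\Sigma(x),\tag{3.2}$$
where $\Sigma$ is a matrix on $V$, of order $\lambda$, and regular at $x=0$.

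We claim the following.

1. The chains just defined form a scheme, which we call the Mandelstam scheme. Its Feynman diagrams cover each moduli space once, with the coordinates (3.1).
2. For any two schemes, the operators $Q+K_m$ are conjugate by a matrix $1+\mathcal O(\lambda)$ that is regular at $x=0$.
3. In the Mandelstam scheme, $Q+K_m$ is homotopy equivalent to the two term complex $c_0^+D(x):V\to c_0^+V$. The equivalence is regular at $x=0$.
4. In the Mandelstam scheme,
$$\Sigma\,(1+\Sigma/x)^{-1}=e^{-2\Lambda x}\,I(x).\tag{3.3}$$

We first derive (2.9) from these claims, and then prove them in §3.2–§3.4.

### 3.1 Analysis of the poles

By claims 1–3, the physical states of any scheme are in correspondence with the null vectors of $D(x)$. We begin by factorizing
$$D(x)=E(x)\,(x+M),\tag{3.4}$$
where $M=\mathcal O(\lambda)$ is independent of $x$, and $E=1+\mathcal O(\lambda)$ is regular at $x=0$. At order $\lambda^g$ this equation reads
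$$\Sigma_g(x)=xE_g(x)+M_g+\sum_{0<r<g}E_r(x)M_{g-r}.$$
Setting $x=0$ determines $M_g$, and dividing the remainder by $x$ determines $E_g$. So (3.4) has a unique solution. Since $E$ is invertible, $\ker D(-\mu)=\ker(M-\mu)$. It remains to compute $M$.

Eq. (3.3) shows that the order $\lambda^g$ term of $I$ has a pole of order at most $g-1$. It also gives
$$e^{2\Lambda x}D(x)^{-1}=\frac{e^{2\Lambda x}}{x}-\frac{I(x)}{x^2}.\tag{3.5}$$
Let ${\rm Res}$ denote the residue at $x=0$, taken order by order in $\lambda$. From (3.5),
$$Z\equiv{\rm Res}\;e^{2\Lambda x}D^{-1}=1+\langle\ell\omega\rangle,\qquad {\rm Res}\;x\,e^{2\Lambda x}D^{-1}=-\langle\omega\rangle .\tag{3.6}$$
On the other hand, (3.4) implies that $(x+M)\,e^{2\Lambda x}D^{-1}=e^{2\Lambda x}E^{-1}$ is regular. Its residue vanishes, so
$$-\langle\omega\rangle+MZ=0 .$$
This is (2.9). The zeros of $\det D$ lie at $x=-\mu$, which by (2.1) means $-k^2=m^2+2\mu$.

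Recovering a matrix from two moments of a resolvent is a standard device for nonlinear eigenvalue problems [23]. We have not needed $M$ to be hermitian or its eigenvalues to be distinct.

### 3.2 Construction of the Mandelstam scheme

We prove claim 1 in three steps.

**1. Continuity.** A disc around $z_i$ free of critical points persists under small changes of the moduli. Conversely, a limit of such coordinate discs is again a coordinate disc on which $\tau$ is linear in $\log|w|$, so it contains no critical point. Hence $t_i$ is continuous on moduli space. Since $\tau$ depends real analytically on the moduli, the $R_{g,n}$ are subanalytic and have locally finite triangulations.

**2. Gluing.** Glue a two punctured surface to the $i$-th leg of another surface, using Mandelstam coordinates on both. Rescale the first harmonic function by $|p_i|$. On each side of the neck $d\rho$ is then exactly $\pm p_i\,dw/w$, so the two harmonic functions join, after a constant shift, into the function $\tau$ of the glued surface.

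The critical points of this function are those of the two pieces. The induced coordinates at the external punctures are therefore again (3.1). The neck is a finite cylinder of length $(2\Lambda+s)|p_i|$.

Conversely, a reducible surface has a unique decomposition into irreducible pieces, obtained by cutting all its long leg cylinders. Each two punctured piece contains a critical point and so has positive genus. Thus the Feynman diagrams cover $\mathcal M_{g,n}$ exactly once. The boundary of the irreducible region is the $s=0$ boundary of the reducible region, with the opposite orientation. This is (2.3). Surfaces with $(g,n)=(1,2)$ or $g=0$ cannot be reducible, so the normalization condition also holds.

**3. Admissibility.** We must show that the irreducible surfaces which are not $\epsilon$-thin lie in a compact subset of $\mathcal M_{g,n}$. Let $\kappa$ be the sum of the positive $p_i$. Every level set of $\tau$ has total length $2\pi\kappa$. Let $L$ be the difference between the extreme critical values.

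If $L>0$, two consecutive critical values differ by at least $L/(2g-2+n)$. Since the surface is connected, some finite cylinder spans this gap. If its core is a leg curve, irreducibility bounds its length by $2\Lambda\kappa$. If its core is internal, its length is at most $2\pi\kappa/\epsilon$, since otherwise the surface would be $\epsilon$-thin. Hence $L$ is bounded.

Remove the discs $|w_i|<1$. The remaining bordered surface has flat area at most $2\pi\kappa(L+2\Lambda\kappa)$. A leg curve of the $i$-th puncture has $|\oint d\rho|=2\pi|p_i|$, so its flat length is at least $2\pi|p_i|$. Extremal length is at least (minimal length)²/area. The extremal lengths of leg curves are therefore bounded below, and those of internal curves are at least $\epsilon$.

Each boundary also has a collar of modulus $\Lambda/2\pi$. The doubled surface thus has no short geodesics, and by Mumford's theorem [24] the bordered surfaces lie in a compact set. Finally, a bordered surface determines $\tau$ continuously, as the harmonic function that is constant on each boundary and has fluxes $2\pi p_i$. It therefore determines the punctured surface continuously. This proves the required compactness.

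### 3.3 Comparison of two schemes

We now prove claim 2.

**1. Admissibility is preserved.** Boundaries of admissible chains are admissible. When a two punctured surface is glued to a leg, an internal curve of either piece remains internal, and its extremal length cannot increase. So gluing preserves both $\epsilon$-thinness and admissibility.

**2. The degree of a cycle.** Let $W$ be an admissible cycle of dimension $6g-6+2n$. Removing discs can only increase extremal lengths. Hence only finitely many simplices of $W$ project into the set $T_\epsilon$ of punctured surfaces with no internal curve of extremal length below $\epsilon$.

Every compact subset of $\mathcal M_{g,n}$ lies in some $T_\epsilon$. The projection of $W$ is therefore a locally finite cycle of top dimension. Since $\mathcal M_{g,n}$ is connected, it is a constant multiple of the fundamental cycle. We call this multiple the degree of $W$.

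Suppose $\mathcal M_{g,n}$ has a leg degeneration, which means $g\ge2$ for $n=2$, or $g\ge1$ for $n\ge3$. For small $\epsilon$, the set $T_\epsilon$ contains all surfaces near a generic point of that degeneration. Finitely many compact simplices cannot cover them, so the degree is zero.

**3. A cycle of degree zero bounds an admissible chain.** Give each punctured surface its hyperbolic metric. Let $\gamma_i$ be the covering map from the punctured unit disc associated with the cusp $z_i$. For a universal $r_0>0$, the $\gamma_i$ embed $|w|\le r_0$ as disjoint cusp neighbourhoods, which are also disjoint from the collars of short geodesics [25].

Any local coordinate map lifts as $f_i=\gamma_i\circ\phi_i$, where $\phi_i$ is a univalent map of the unit disc into itself with $\phi_i(0)=0$. We deform it in three stages.

- Shrink $f_i(w)$ to $f_i(r_0w)$.
- Follow $\gamma_i\big(\phi_i(tr_0w)/t\big)$ from $t=1$ to $t=0$, where the argument becomes linear in $w$.
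- Rescale to $\gamma_i(r_0w)$, up to a phase.

The first stage enlarges the bordered surface and so preserves $\epsilon$-thinness. In the other two, Schwarz's lemma keeps the discs inside the cusp neighbourhoods, away from the collars. Thus an $\epsilon$-thin surface stays $\epsilon'$-thin throughout, with $\epsilon'\to0$ as $\epsilon\to0$.

The deformation therefore sweeps out an admissible chain. Its other end is the projection of $W$ lifted to a fixed section, which vanishes when the degree is zero. Hence $W=\partial Y$ with $Y$ admissible.

**4. Induction on the genus.** Let $R$ and $R'$ belong to two schemes, and suppose that they agree below genus $g$. By (2.3), $W=R_{g,2}-R'_{g,2}$ is a cycle. It has degree zero, by normalization for $g=1$ and by step 2 for $g\ge2$. Write $W=\partial Y$ and $u=1+\lambda^gY$. The transformation
$$R\ \to\ u\circ R\circ u^{-1}-\partial u\circ u^{-1}=R-\lambda^g\partial Y+\mathcal O(\lambda^{g+1})\tag{3.7}$$
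preserves (2.3) and admissibility, and it makes $R$ agree with $R'$ through genus $g$. Iterating and applying (2.2), we obtain
$$Q+K'=U(Q+K)U^{-1},\qquad U=1+\mathcal O(\lambda),\tag{3.8}$$
where $U$ is built from admissible chains.

The matrix $P(1+K'\bar\Delta)^{-1}U(1+\bar\Delta K)^{-1}P$ intertwines $Q+K_m$ with $Q+K'_m$. It is regular at $x=0$ and equals $1+\mathcal O(\lambda)$, so it is invertible. This proves claim 2.

### 3.4 Decoupling of the longitudinal states

It remains to prove claims 3 and 4. Throughout this subsection we use Mandelstam coordinates.

**1. A grading.** Our convention is $[\alpha^+_r,\alpha^-_s]=-r\,\delta_{r+s,0}$. Give weight $j=\pm1$ to the non-zero modes $\alpha_r^\pm$ and $\bar\alpha_r^\pm$, and weight zero to everything else. Then $Q=Q_-+Q_0+Q_+$, with weights $-1$, $0$ and $1$. As in the BRST proof of the no-ghost theorem [26], consider
$$Q_-=-\frac{k^+}{\sqrt2}\sum_{r\ne0}\big(c_{-r}\alpha^-_r+\bar c_{-r}\bar\alpha^-_r\big),\qquad B=\frac{\sqrt2}{k^+}\sum_{r\neq0}\big(\alpha^+_{-r}b_r+\bar\alpha^+_{-r}\bar b_r\big).\tag{3.9}$$
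Both square to zero and commute, in the graded sense, with $b_0^\pm$ and $L_0^\pm$. Their anticommutator is
$$N=\sum_{r>0}\big(r\,c_{-r}b_r+r\,b_{-r}c_r-\alpha^+_{-r}\alpha^-_r-\alpha^-_{-r}\alpha^+_r\big)+\text{antiholomorphic}.$$
This is the total level of the $X^\pm$ and ghost oscillators, so $\Pi$ projects onto its kernel. Set $h=BN^{-1}(1-\Pi)$. Then $h$ has weight $+1$, and
$$\{Q_-,h\}=1-\Pi,\qquad Q_-\Pi=\Pi Q_-=0,\qquad h\Pi=\Pi h=h^2=0.\tag{3.10}$$

**2. Amplitudes do not lower the weight.** The field $X^+$ has no contraction with itself. In a correlator, each $\alpha^+_{-r}$ must therefore contract with an $X^-$ oscillator or with the exponentials $e^{ik_i\cdot X}$.

Contracting with the exponentials replaces $\partial X^+dz$ by a multiple of $d\rho$. By (3.1), $d\rho=p_i\,dw_i/w_i$ exactly. The resulting contribution is proportional to $\oint w_i^{-r}\,dw_i/w_i$, which vanishes for $r\geq1$. The same holds for the antiholomorphic modes.

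Hence a correlator vanishes if the total weight of its external states is positive. The antighost insertions in the measure do not affect this. Since the BPZ product pairs weight $j$ with weight $-j$, the operator $O(C)$ does not lower $j$, for any chain $C$ of surfaces with Mandelstam coordinates.

The same is true of $O(\partial C)$. The weight $-1$ component of the first equation in (2.2) then says that the weight zero part of $O(C)$ commutes with $Q_-$.

**3. Transverse matrix elements multiply.** Call an operator *triangular* if it does not lower $j$ and its weight zero part commutes with $Q_-$ in the graded sense. Products of triangular operators are triangular. Examples are $O(C)$, $P$, $b_0^+$, $\bar\Delta$ and hence $K_m$.

For triangular $X$ and $X'$, with weight zero parts $X_0$ and $X_0'$, eq. (3.10) gives
$$\Pi XX'\Pi=\Pi X_0\big(\Pi+Q_-h+hQ_-\big)X_0'\Pi=(\Pi X\Pi)(\Pi X'\Pi).\tag{3.11}$$
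In the last step $Q_-$ was moved outwards until it met $\Pi$. The argument applies equally to tensor products of $\mathcal H$, with $j$ and $Q_-$ summed over the factors.

**4. The cohomology.** Apply the perturbation lemma on $P\mathcal H$ with $d=Q_-$, $p=\Pi$ and $\delta=Q_0+Q_++K_m$. The product $h\delta$ strictly raises $j$, so it is nilpotent on this finite dimensional space. The two maps of the lemma,
$$\iota=(1+h\delta)^{-1}\Pi,\qquad\pi=\Pi(1+\delta h)^{-1},$$
are therefore regular at $x=0$. Each differs from $\Pi$ by terms that raise $j$. The image of $\Pi$ has weight zero, so
$$\pi X\iota=\Pi X\Pi\qquad\text{whenever }X\text{ does not lower }j.\tag{3.12}$$
For the same reason the induced differential $\Pi\delta\iota$ equals $\Pi\delta\Pi$. The only term of $Q$ surviving between two projectors $\Pi$ is $c_0^+L_0^+$. Thus $\Pi\delta\Pi=c_0^+(x+\Sigma)$, which proves claim 3.

**5. The transverse integrand.** Consider a two point correlator of states in $V$. At $x=0$, each state differs from $c\bar c\Phi_a$ by terms of positive weight. These drop out by step 2, so the integrand equals $\omega_g$.

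The only dependence on $k^-$ is through the correlator of the two exponentials. Define constants $\beta_1$ and $\beta_2$ by $\tau\simeq\log|w_1|+\beta_1$ near $z_1$ and $\tau\simeq-\log|w_2|+\beta_2$ near $z_2$. The Gaussian integral over $X^\pm$ gives the factor
$$\exp\big[k^+k^-(\beta_2-\beta_1)\big].$$
By (3.1), $\beta_2-\beta_1=\ell+2\Lambda$. Also $k^+k^-=-x+\text{constant}$. The integrand at general $x$ is therefore
$$\omega_g\,e^{-x(\ell+2\Lambda)} .\tag{3.13}$$

**6. Summing the diagrams.** By claim 1, the integral over the whole of moduli space is $F=K(1+\Delta K)^{-1}$. Substituting $\Delta=\bar\Delta+Pb_0^+/x$ gives
$$PFP=K_m\,(1+b_0^+K_m/x)^{-1}.\tag{3.14}$$
By (3.11), the transverse block of the right hand side is $c_0^+\Sigma(1+\Sigma/x)^{-1}$. By (3.13), that of the left hand side is $c_0^+e^{-2\Lambda x}I(x)$. This proves claim 4, and with it (2.9).

## 4 S-matrix elements

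Consider $n\ge3$ particles at arbitrary mass levels, and let $x_i$ be the variable (2.1) for the $i$-th leg. Hold the $k_i^+$ fixed, and choose any analytic family of conserved momenta $k_i(x_1,\dots,x_n)$ away from singularities of the internal channels. In such a family the transverse momenta vary so as to conserve $k^-$. In this section we assume that the matrix $M$ of each leg is diagonalizable:
$$M=\Psi\,{\rm diag}(\mu_a)\,\Psi^{-1}.$$

In any scheme, an incoming particle is a ghost number two state $\psi_a$ annihilated by $Q+K$ at $x=-\mu_a$. An outgoing particle is a functional $\chi_a$ on ghost number three states that vanishes on the image of $Q+K$. The LSZ prescription is
$$S=\Big(\bigotimes_{\rm out}\chi\Big)A\Big(\bigotimes_{\rm in}\psi\Big),\qquad \chi_a\,\partial_x(Q+K)\,\psi_b=\delta_{ab}\quad\text{for }\mu_a=\mu_b .\tag{4.1}$$
This fixes $S$ up to a change of basis of the one particle states. The normalization is preserved by $x$-dependent homotopy equivalences. Indeed, any term containing a derivative of the equivalence also contains the differential acting on $\psi$ or $\chi$.

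We first show that $S$ may be computed in the Mandelstam scheme. Given two schemes, apply the transformation of §3.3 to every leg of $R^{(n)}$. Both $n$-point chains then satisfy the second equation of (2.3) with the same $R'$.

The lowest genus term of their difference is an admissible cycle. Its degree vanishes, by normalization at genus zero and by step 2 of §3.3 otherwise. It therefore equals $\partial Y$, and can be removed by subtracting $\lambda^g(\partial Y+[R',Y\})$. This subtraction preserves (2.3), because $\partial+[R',\,\cdot\,\}$ squares to zero. Iterating, we find
$$A'=U^{\otimes n_{\rm out}}\,A\,(U^{-1})^{\otimes n_{\rm in}}+[Q+K',O(Y_{\rm tot})\},\tag{4.2}$$
where $Y_{\rm tot}$ collects the subtracted chains. The factors of $U$ map the external states of one scheme to those of the other, and the last term vanishes in (4.1). So the two schemes have the same $S$.

Now work in the Mandelstam scheme. Let $A_m$ be $A$ with $(1+\bar\Delta K)^{-1}P$ attached to each incoming leg and $P(1+K\bar\Delta)^{-1}$ to each outgoing leg. This operator is triangular. By (3.12), $S$ is obtained by evaluating $\widetilde A=\Pi A_m\Pi$ on right and left null vectors of $D$, normalized by $\chi_aD'\psi_b=\delta_{ab}$.

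The matrix $D$ of a leg does not depend on its transverse momentum. To see this, note that the Lorentz transformations which leave $X^+$ fixed shift $k_\perp$ arbitrarily. They change transverse states only by terms of positive weight, which drop out.

Let $F^{(n)}(x_1,\dots,x_n)$ be the amplitude of transverse states, integrated over the whole of $\mathcal M_{g,n}$ and summed over genus, using (3.1) with $\Lambda=0$. These coordinates are determined by the surface and the momenta. Restoring $\Lambda$ multiplies the amplitude by $\prod_ie^{-\Lambda x_i}$.

As in (3.14), the self-energy insertions on each leg sum to a geometric series. By (3.11) its transverse block is $(1+\Sigma/x)^{-1}=xD^{-1}$. Hence
$$\frac{F^{(n)}}{\prod_ix_i}=\Big(\bigotimes_{\rm out}e^{\Lambda x_i}D_i^{-1}\Big)\,\widetilde A\,\Big(\bigotimes_{\rm in}e^{\Lambda x_i}D_i^{-1}\Big).\tag{4.3}$$
We now take the residue in every $x_i$. The left hand side gives the constant term $\langle F^{(n)}\rangle$ of the Laurent expansion of $F^{(n)}$.

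For the right hand side, let $u_a$ be the $a$-th column of $\Psi$ and let $\tilde u_a$ be the $a$-th row of $\Psi^{-1}E(-\mu_a)^{-1}$. By (3.4), any regular function $f$ satisfies
$${\rm Res}\,f(x)D^{-1}=\sum_af(-\mu_a)\,u_a\tilde u_a .$$
The vectors $\psi_a=e^{\Lambda\mu_a}u_a$ and $\chi_a=e^{-\Lambda\mu_a}\tilde u_a$ are null vectors of $D(-\mu_a)$ with the required normalization. Each outgoing leg of (4.3) thus contributes $\sum_au_a\chi_a$. Each incoming leg contributes $\sum_a\psi_a\,e^{-2\Lambda\mu_a}\tilde u_a$.

Taking $f=e^{2\Lambda x}$ and comparing with (3.6) shows that $e^{-2\Lambda\mu_a}\tilde u_a$ is the $a$-th row of $\Psi^{-1}Z$. Solving for $S$, we obtain
$$\boxed{\,S=\Big(\bigotimes_{\rm out}\Psi^{-1}\Big)\,\langle F^{(n)}\rangle\,\Big(\bigotimes_{\rm in}\big(1+\langle\ell\omega\rangle\big)^{-1}\Psi\Big).}\tag{4.4}$$
The component $S_{a_1\dots a_n}$ is the S-matrix element at the momenta $k_i(-\mu_{a_1},\dots,-\mu_{a_n})$, which lie on the renormalized mass shells. Unlike (2.9), this formula involves momenta off the tree level shell. It nevertheless contains no string vertices, no 1PI regions and no unphysical states.

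## 5 Discussion and generalizations

We have expressed the renormalized masses of all closed bosonic string states in terms of on-shell integrands and one function on moduli space. The geometric series that holds in [1] for special states holds for every state once the coordinates (3.1) are used. Mixing with unphysical states is still present in $K$, but by (3.11) it never feeds back into the transverse sector.

The formula also relates two formulations of the theory. The form $\omega_g$ is the light-cone integrand [8,9], and $\ell$ is the light-cone time between the first and last interactions, in units set by $k^+$. Therefore $1/x-I(x)/x^2$ is the light-cone propagator. By (3.4) and (3.5), its poles are at the eigenvalues of $-M$. Light-cone and covariant perturbation theory thus give the same masses to all orders. Since the covariant operator $Q+K$ is Lorentz covariant, the eigenvalues of $M$ do not depend on the null direction chosen. For $m^2>0$, its eigenspaces form complete multiplets of the massive little group.

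The infrared convention of §2 enters in a limited way. The chain identities of §3.2 and §3.3 do not use it. Eqs. (3.11) and (3.13) hold for any compact chain with Mandelstam coordinates. If each irreducible region is cut off to a compact set, and the reducible regions are rebuilt by gluing, then (2.9) gives exactly the poles of the cut-off transverse propagator.

The convention is needed to identify those poles with BRST cohomology. If all the admissible chains are truncated at $\epsilon$, then (2.4), (3.8) and (4.2) hold up to integrals over $\epsilon$-thin surfaces. The errors in our comparison are therefore of the same kind as those which spoil the gauge invariance of the covariant theory itself. We have not shown that they vanish, and in a theory with a tachyon and a dilaton tadpole they do not vanish literally. Our results have the same formal status as those of [1,2].

An extension to heterotic and type II strings would remove the tachyon and, in supersymmetric vacua, the tadpoles. Section 3.1 is purely algebraic and would be unchanged. The difficulty lies in step 2 of §3.4. A picture changing operator contains $e^{\phi}\psi^-\partial X^+$, which lowers the weight unless it is placed at a zero of $d\rho$. These zeros can collide, producing the contact singularities of the light-cone superstring. We leave this extension open.

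## References

[1] R. Pius, A. Rudra and A. Sen, "Mass renormalization in string theory: special states," arXiv:1311.1257.

[2] R. Pius, A. Rudra and A. Sen, "Mass renormalization in string theory: general states," arXiv:1401.7014.

[3] A. Sen, "Gauge invariant 1PI effective action for superstring field theory," arXiv:1411.7478.

[4] A. Sen, "Gauge invariant 1PI effective superstring field theory: inclusion of the Ramond sector," arXiv:1501.00988.

[5] A. Sen, "String field theory as world-sheet UV regulator," arXiv:1902.00263, §8.

[6] S. Mandelstam, Nucl. Phys. B64 (1973) 205.

[7] S. Giddings and S. Wolpert, Commun. Math. Phys. 109 (1987) 177.

[8] E. D'Hoker and S. Giddings, Nucl. Phys. B291 (1987) 90.

[9] N. Ishibashi and K. Murakami, "Multiloop amplitudes of light-cone gauge bosonic string field theory in noncritical dimensions," arXiv:1307.6001.

[10] T. Kugo and B. Zwiebach, "Target space duality as a symmetry of string field theory," hep-th/9201040, appendix B.

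[11] T. Erler and H. Matsunaga, "Mapping between Witten and lightcone string field theories," arXiv:2012.09521.

[12] T. Erler, "Open string field theory in lightcone gauge," arXiv:2412.05069.

[13] H. Hata and B. Zwiebach, "Developing the covariant Batalin–Vilkovisky approach to string theory," hep-th/9301097.

[14] K. Costello and B. Zwiebach, "Hyperbolic string vertices," arXiv:1909.00033, §2.

[15] A. Sen, "One loop mass renormalization of unstable particles in superstring theory," arXiv:1607.06500.

[16] M. Bianchi, M. Firrotta and L. Grimaldi, "One-loop mass corrections and decay widths of Type II heavy string states," arXiv:2603.11343.

[17] D. Das, S. Mandal, A. Sarkar, A. G. Tojan and M. Verma, "Complex self-energy matrix at one loop for massive states in Type II superstrings," arXiv:2611.36448.

[18] B. Zwiebach, "Closed string field theory: quantum action and the BV master equation," hep-th/9206084.

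[19] A. Sen and B. Zwiebach, "String field theory: a review," arXiv:2405.19421.

[20] M. Crainic, "On the perturbation lemma, and deformations," math/0403266.

[21] E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. 70 (1972) 378.

[22] P. Goddard and C. Thorn, Phys. Lett. B40 (1972) 235.

[23] W.-J. Beyn, Linear Algebra Appl. 436 (2012) 3839.

[24] D. Mumford, Proc. Amer. Math. Soc. 28 (1971) 289.

[25] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser (1992), chapter 4.

[26] M. Kato and K. Ogawa, Nucl. Phys. B212 (1983) 443.
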